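# Maximum topological gap of attractive Fermi-Hubbard superfluids in spin-orbit coupled optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the quasiparticle gap of a topological superfluid can be when the pairing is generated by an on-site attraction $V_0$. For the nearest-neighbor Rashba-Hubbard model in a Zeeman field, Stanescu, Tewari, and Scarola found numerically a maximum of about $0.125V_0$. Within the same mean-field theory, we solve the optimization problem over all band structures. On any lattice, a uniformly paired state in a Zeeman field with odd Chern number has a gap of at most $(8-2\sqrt{15})V_0\approx0.254V_0$. This constant is sharp. Finite-range square-lattice models approach it, and they can be made stable against small fluctuations at every wave vector. We also give closed-form models whose gap exceeds $0.2V_0$ and tends to $V_0/4$, one of them with only first- and second-neighbor hopping. If spin-dependent hopping is allowed to break time-reversal symmetry, the optimal gap is $V_0/2$.

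## I. Introduction

Two-dimensional fermions with $s$-wave attraction, spin-orbit coupling (SOC), and a Zeeman field can form a chiral topological superfluid (TS) with Majorana edge modes [1–3]. In a cold-atom realization the atoms must generate the pairing themselves, and the field that drives the topological transition also weakens that pairing. For a quadratic dispersion the resulting gap is very small [4]. Self-consistent phase diagrams for optical lattices were obtained in Refs. [5–7].

Narrow bands offer a remedy, since flat-band pairing is linear in the interaction [8]. Following this idea, Stanescu, Tewari, and Scarola [9] optimized the nearest-neighbor square-lattice model numerically. They found topological gaps of up to about $0.115V_0$ for Chern number $C=2$ and $0.125V_0$ for $C=-1$. To our knowledge these are the largest ratios reported for this problem. A parameter scan cannot tell whether they reflect the chosen dispersion or a limit on what any band structure can achieve.

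Here we answer that question analytically. We prove that, for every lattice and every time-reversal invariant hopping, the gap $E_g$ of a uniformly paired state with odd $C$ in a Zeeman field obeys

$$E_g\le\kappa V_0,\qquad \kappa=8-2\sqrt{15}=0.2540\ldots$$

We then construct states that come arbitrarily close to this bound. The achievable gap is therefore twice that of Ref. [9], and no further band engineering within this class can improve it.

Several ingredients come from earlier work. Pöyhönen, Varjas, Wimmer, and Akhmerov [10] proved that in a topological phase the Zeeman energy exceeds the pairing potential by at least $E_g$. For proximitized systems it is also known that the gap is at most half the Zeeman energy [11], and that strong SOC lets it approach the pairing potential [12]. These statements treat the pairing as given. The value $V_0/4$ is the standard gap of a half-filled, time-reversal invariant flat band that carries half of all states [13,14]. Completeness relations for Bogoliubov matrix elements have been used to constrain spin response [15], and solvable chiral flat-band superconductors have been built with tailored interactions [16]. Our contributions are a sum rule that converts the topological constraints into a bound in units of $V_0$, and the states that saturate it.

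Section II introduces the model and its gap equation. Section III contains the bound, the constructions, and the stability analysis. Section IV discusses the scope of the results.

## II. Theoretical model

We consider spin-1/2 fermions on a two-dimensional lattice with $n$ sites per cell,

$$H=\sum_{\bf k}c^\dagger_{\bf k}(h_{\bf k}+Z_{\bf k})c_{\bf k}-V_0\sum_i n_{i\uparrow}n_{i\downarrow}. \tag{1}$$

Both matrices are smooth in ${\bf k}$. The time-reversal invariant part $h$ contains the hopping, the SOC, and the chemical potential. The part $Z$ is odd under time reversal. We call $Z$ a *Zeeman field* of strength $\Gamma$ if $Z^2=\Gamma^2$. This covers $Z=\Gamma\sigma_z$, tilted fields, and periodic textures of fixed magnitude.

As in Ref. [9], we work at zero temperature with a pairing potential $\Delta>0$ that is the same on every site. In the Nambu basis $(c_{{\bf k}\uparrow},c_{{\bf k}\downarrow},c^\dagger_{-{\bf k}\downarrow},-c^\dagger_{-{\bf k}\uparrow})$, the mean-field Hamiltonian is the matrix

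$$\mathcal H_{\bf k}=h_{\bf k}\tau_z+Z_{\bf k}+\Delta\tau_x \tag{2}$$

of size $N=4n$. The gap $E_g$ is the smallest modulus of its eigenvalues over the Brillouin zone, and $C$ is the Chern number of its negative-energy bands. With $\langle\cdots\rangle$ denoting the zone average, the energy per site is, up to a constant,

$$F(\Delta)=\frac{\Delta^2}{V_0}-\frac1N\langle{\rm Tr}\,|\mathcal H_{\bf k}|\rangle . \tag{3}$$

Its stationary points satisfy the gap equation

$$\frac1{V_0}=\langle K_{\bf k}\rangle,\qquad K_{\bf k}=\frac{{\rm Tr}(\tau_x\,{\rm sgn}\,\mathcal H_{\bf k})}{2N\Delta}. \tag{4}$$

Every solution has $\Delta\le V_0/2$. In our constructions we fix $\mathcal H$ first and let Eq. (4) determine $V_0$, so that $E_g/V_0=E_g\langle K\rangle$.

We call a square-lattice model *planar* if $n=1$, $Z=\Gamma\sigma_z$, and $h=\xi_{\bf k}+{\bf g}_{\bf k}\cdot\boldsymbol\sigma$, where $\xi$ is even and ${\bf g}$ is odd and lies in the $xy$ plane. The model of Ref. [9] is planar, with $\xi=2t(2-\cos k_x-\cos k_y)-\mu$ and

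$${\bf g}=\alpha\,{\bf r}_{\bf k},\qquad {\bf r}_{\bf k}=(\sin k_y,-\sin k_x).$$

Let $g=|{\bf g}|$, $T=\xi^2+g^2+\Gamma^2+\Delta^2$, and $X=\xi^2+\Delta^2-g^2-\Gamma^2$. The eigenvalues of a planar model are $\pm E_1$ and $\pm E_2$, with $E_{1,2}^2=T\mp2R$ and $R^2=\xi^2g^2+\Gamma^2(\xi^2+\Delta^2)$. Hence

$$P\equiv E_1E_2=\sqrt{X^2+4\Delta^2g^2},\qquad S\equiv E_1+E_2=\sqrt{2T+2P}. \tag{5}$$

In terms of $u=\Delta^2$ we have $F=u/V_0-\langle S\rangle/2$ and

$$K=\frac12\frac{\partial S}{\partial u}=\frac{S^2-4\Gamma^2}{4PS}. \tag{6}$$

This reproduces the gap equation of Ref. [9], up to the sign convention for $V_0$. We will also use the identity

$$(E_1^2-E^2)(E_2^2-E^2)=(X-E^2)^2+4(\Delta^2-E^2)g^2-4E^2\Gamma^2. \tag{7}$$

For $0<E<\Delta$ one has $E_2>E$, so $E_1\ge E$ exactly when the right side is nonnegative. Equations (5)–(7) remain valid if $\Gamma$ depends on ${\bf k}$.

## III. Results

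We first collect the constraints that topology places on $\mathcal H$ at fixed pairing (Sec. III A) and combine them with the gap equation (Sec. III B). We then give explicit models with large gaps (Sec. III C), show that the bound is optimal (Sec. III D), and examine the stability of the optimal states (Sec. III E).

### A. Topological constraints at constant pairing

For a Zeeman field, $C\ne0$ requires [10]

$$\Gamma\ge\Delta+E_g. \tag{8}$$

We recall the reason. If Eq. (8) fails, we can raise $\Delta$ by less than $E_g$, and so without closing the gap, until $\Delta>\Gamma$. Then $\{\mathcal H,\tau_x\}=2(\Delta+Z\tau_x)$ is positive definite, which excludes zero modes. This remains true as $h$ and $Z$ are scaled to zero, so $C=0$.

If $C$ is odd, we also have

$$E_g\le\Delta. \tag{9}$$

Otherwise $\Delta$ could be switched off without closing the gap. The result would be a band insulator, for which $C$ is twice the Chern number of the filled bands. For planar models, Eq. (9) holds whenever $C\neq0$. Indeed, the vector $({\bf g},\Gamma)$ stays in one hemisphere, so both normal-state bands have Chern number zero.

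Finally, we need a way to identify the $C=-1$ phase. Let ${\bf g}$ be a positive multiple of ${\bf r}_{\bf k}$ at each ${\bf k}$. By Eq. (5), the gap can close only at the four zeros of ${\bf r}_{\bf k}$, namely $(0,0)$, $(0,\pi)$, $(\pi,0)$, and $(\pi,\pi)$, and only if $X=0$ there. Suppose that

$$\Gamma>0\text{ and }X<0\text{ at }(0,0),\qquad X>0\text{ at the other three zeros}. \tag{10}$$

At each zero, the allowed pairs $(\xi,\Gamma)$ form a connected set. All such models can therefore be deformed into one another without closing the gap. They include the $C=-1$ phase of Ref. [9], so they all have $C=-1$.

### B. Mean-field upper bound on the topological gap

**Result 1.** *Consider any gapped solution of Eq. (4), on any lattice.*

*(a) For arbitrary $Z$, $E_g\le V_0/2$.*

*(b) If $Z$ is a Zeeman field and $C\ne0$, then $E_g\le(2-\sqrt3)V_0\approx0.268V_0$.*

*(c) If in addition $C$ is odd or the model is planar, then $E_g\le\kappa V_0$.*

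*Proof.* Fix ${\bf k}$. Let $\lambda_i$ be the eigenvalues of $\mathcal H$, put $a_i=|\lambda_i|$, and take matrix elements in the eigenbasis.

The commutator $[\tau_z,\mathcal H]=2i\Delta\tau_y$ gives $(\lambda_i-\lambda_j)(\tau_z)_{ji}=2i\Delta(\tau_y)_{ji}$. Inserting $\tau_x=[\tau_y,\tau_z]/2i$ in Eq. (4), we obtain

$$K=\frac1N\sum_{\lambda_i\lambda_j<0}\frac{|(\tau_y)_{ij}|^2}{a_i+a_j}, \tag{11}$$

where the sum runs over ordered pairs. The restriction on the signs can be removed by noting that

$$\frac{(a_i+a_j)^2-(\lambda_i+\lambda_j)^2}{4a_ia_j(a_i+a_j)}$$

equals $1/(a_i+a_j)$ for opposite signs and vanishes for equal signs.

Next, $\{\mathcal H,\tau_y\}=2Z\tau_y$ gives $(\lambda_i+\lambda_j)(\tau_y)_{ij}=2(Z\tau_y)_{ij}$. Using also $\sum_j|(\tau_y)_{ij}|^2=1$, we find

$$K=\frac1N\left[\sum_i\frac1{2a_i}-\sum_{i,j}\frac{|(Z\tau_y)_{ij}|^2}{a_ia_j(a_i+a_j)}\right]. \tag{12}$$

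Thus $K\le1/(2E_g)$, and Eq. (4) gives (a).

For a Zeeman field, $Z\tau_y/\Gamma$ is unitary. Every row and column of the matrix $p_{ij}=|(Z\tau_y)_{ij}|^2/\Gamma^2$ then sums to one. We can therefore write the first sum in Eq. (12) as $\sum_{ij}p_{ij}(a_i+a_j)/(4a_ia_j)$. This yields the sum rule

$$K=\frac1N\sum_{i,j}p_{ij}\,f(a_i,a_j),\qquad f(a,a')=\frac{(a+a')^2-4\Gamma^2}{4aa'(a+a')}. \tag{13}$$

However many bands there are, $K$ is a weighted average of the two-band expression (6).

Now set $E_g=1$, and suppose that $\Gamma\ge\gamma$ for some $\gamma\ge1$. Put $s=a+a'$. If $s\le2\Gamma$, then $f\le0$. Otherwise we use $aa'\ge s-1$, which holds because $a,a'\ge1$, to obtain

$$f\le\frac{s^2-4\gamma^2}{4s(s-1)}\le\kappa_\gamma\equiv2\gamma^2-\gamma\sqrt{4\gamma^2-1}. \tag{14}$$

The last inequality follows from $\kappa_\gamma^2=\gamma^2(4\kappa_\gamma-1)$, which implies

$$4\kappa_\gamma s(s-1)-(s^2-4\gamma^2)=(4\kappa_\gamma-1)\,(s-2\gamma^2/\kappa_\gamma)^2\ge0.$$

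Hence $E_g/V_0=\langle K\rangle\le\kappa_\gamma$. Equation (8) allows $\gamma=1$, which gives (b). Equations (8) and (9) together allow $\gamma=2$, which gives (c). ∎

Part (c) applies to all three TS phases of Ref. [9] at all parameter values. The proof also shows what an optimal model must look like. Equality in Eq. (14) at $\gamma=2$ requires

$$\Gamma=2E_g,\qquad \{a,a'\}=\{E_g,\;E_*E_g\},\qquad E_*=15+4\sqrt{15}\approx30.5. \tag{15}$$

So half of the quasiparticle states should lie at the gap edge and the other half far above it. This calls for one flat helicity band at the Fermi level together with a *large* SOC splitting. Reducing all hopping amplitudes does not produce this structure.

### C. Explicit models with large topological gaps

We keep the nearest-neighbor Rashba term ${\bf g}=\alpha{\bf r}_{\bf k}$ and the uniform field of Ref. [9], and change the spin-independent hopping. In units where $\Delta=1$, let

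$$\Gamma=2,\qquad E=\frac{\alpha}{\sqrt{\alpha^2+8}},\qquad b_\pm=\sqrt{(2\pm E)^2-1},$$

$$b_{\bf k}=b_+-(b_+-b_-)w_{\bf k},\qquad w_{\bf k}=\cos^2\frac{k_x}2\cos^2\frac{k_y}2. \tag{16}$$

*Model I* is the planar model with $\xi_{\bf k}=\sqrt{g^2+b_{\bf k}^2}$. Since $b_{\bf k}\geq b_->0$, this dispersion is analytic and its hopping amplitudes decay exponentially.

*Model II* has four layers, labeled by two sets of Pauli matrices $\rho$ and $\nu$. It has $Z=\Gamma\sigma_z$ and $h=\Lambda_{\bf k}+{\bf g}\cdot\boldsymbol\sigma$, with

$$\Lambda_{\bf k}=b_{\bf k}\rho_x+\alpha\rho_y(\nu_z\sin k_x+\nu_x\sin k_y). \tag{17}$$

All hopping amplitudes in $\Lambda$ are real, and none reaches beyond second-neighbor cells.

**Result 2.** *For $\alpha\ge5\Delta$, Model I has $C=-1$ and Model II has $C=-4$. In both models $\Delta$ is the unique global minimum of $F$, and*

$$\frac{E_g}{V_0}\ge\frac14\left(1+\frac{8\Delta^2}{\alpha^2}\right)^{-1/2}\left[1-\left(1+\frac{8\alpha^2}{41\Delta^2}\right)^{-3/4}\right]. \tag{18}$$

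The right side tends to $1/4$ at large $\alpha$. Rounded down, it takes the following values.

| $\alpha/\Delta$ | 5 | 8 | 10 | 20 |
|---|---|---|---|---|
| Lower bound on $E_g/V_0$ | 0.159 | 0.202 | 0.215 | 0.238 |

For orientation, $\alpha=8\Delta$ corresponds to $\alpha$ between $1.7V_0$ and $2.2V_0$.

*Proof.* We treat Model I in the first three steps.

*Gap.* Here $X=b^2-3$. Write $X-E^2=4Em$. Since $b_\pm^2=3+E^2\pm4E$, we have $|m|\le1$, with $m=-1$ at ${\bf k}=0$ and $m=1$ at the other three zeros of ${\bf r}_{\bf k}$. Thus Eq. (10) holds and $C=-1$. Moreover,

$$1-m^2=4w(1-w)\frac{(b+b_-)(b+b_+)}{(b_++b_-)^2}\le8w(1-w)\le2|{\bf r}_{\bf k}|^2.$$

The last step uses $xy(1-xy)\le x(1-x)+y(1-y)$ for $x=\cos^2(k_x/2)$ and $y=\cos^2(k_y/2)$. The right side of Eq. (7) is therefore

$$4(1-E^2)g^2-16E^2(1-m^2)\ge4g^2\left(1-E^2-8E^2/\alpha^2\right)=0,$$

with equality at ${\bf k}=0$. Hence $E_g=E$.

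*Gap equation.* Put $W=P+X+2g^2$. Then $S^2=2W+4\Gamma^2$, and Eq. (6) becomes $K=W/(2P\sqrt{2W+4\Gamma^2})$. At fixed $P$ this increases with $W$. Using $W\ge2g^2$ and $|X|\le5$, we find

$$K\ge\frac{g^2}{4\sqrt{(g^2+25/4)(g^2+4)}}\ge\frac14\,\frac{g^2}{g^2+41/8}.$$

Let $c=41/(8\alpha^2)$. The average of $1/(x+\sin^2k)$ over $k$ is $[x(1+x)]^{-1/2}$. Averaging over $k_y$ and then applying the Cauchy-Schwarz inequality in $k_x$ gives

$$\left\langle\frac{c}{c+|{\bf r}_{\bf k}|^2}\right\rangle\le\frac{c}{\sqrt{1+c}}\left\langle\frac1{\sqrt{c+\sin^2k_x}}\right\rangle\le\left(\frac c{1+c}\right)^{3/4}.$$

Since $E_g/V_0=E\langle K\rangle$, this proves Eq. (18). It also shows that $V_0<5.45$ for $\alpha\ge5$.

*Uniqueness.* Hold the model and $V_0$ fixed, and vary $u=\Delta^2$. With primes denoting $\partial/\partial u$, Eq. (5) gives

$$S''=\frac{P''-S'^2}{S},\qquad P''=\frac{4g^2(\Gamma^2-\xi^2)}{P^3}\le\frac1P. \tag{19}$$

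For $u>0$, $S'$ is bounded and $|P''|$ is bounded by a constant times the integrable function $1/g$. Thus $F$ is twice continuously differentiable.

The term $P''$ is positive only in the region $\Omega$ where $g^2+b^2<4$. For $\alpha\ge5$ we have $2.69<b_+<2.83$ and $b_-<0.53$. In $\Omega$, the condition $g<2$ places each $k_j$ within $0.412$ of $0$ or $\pi$, and $b<2$ excludes $\pi$. It follows that $w>0.918$, $b<1$, and $g\ge0.97\alpha|{\bf k}|$ throughout $\Omega$. With $y=4-\xi^2>0$,

$$P^2=(u-y)^2+2g^2(u+y)+g^4\ge g^2(4-b^2)\ge3g^2.$$

Since $S\ge2\Gamma=4$, we obtain

$$\left\langle\frac{P''}S\right\rangle\le\frac1{4\sqrt3}\int_{|{\bf k}|<2/(0.97\alpha)}\frac{d^2k}{(2\pi)^2}\frac1{0.97\alpha|{\bf k}|}<\frac{0.05}{\alpha^2}.$$

At any stationary point, $\langle S'\rangle=2/V_0$ and $u\le V_0^2/4<7.5$. Then $\langle T\rangle\le2\alpha^2+19.5\le2.8\alpha^2$, and $S^2\le4T$ gives $\langle S\rangle\le3.35\alpha$. By the Cauchy-Schwarz inequality,

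$$\left\langle\frac{S'^2}S\right\rangle\ge\frac4{V_0^2\langle S\rangle}>\frac{0.04}\alpha>\frac{0.05}{\alpha^2}.$$

So $F''>0$ at every stationary point. There is therefore only one, and it is the global minimum.

*Model II.* The three matrices in Eq. (17) anticommute, so $\Lambda^2=g^2+b^2=\xi^2$. Diagonalizing $\Lambda$ splits $\mathcal H$ into four planar blocks with dispersions $\pm\xi$. The spectrum and $K$ depend only on $\xi^2$, so $E_g$ and $F$ are those of Model I. The on-site pair amplitude is an even function of $\Lambda$ and is thus the same in all layers. The uniform solution is therefore self-consistent on each site.

To find $C$, scale the sine terms in $\Lambda$ to zero. This leaves $X$ unchanged at the zeros of ${\bf g}$, so the gap stays open. The result is four decoupled planar models with $\xi=\pm b$. Each satisfies Eq. (10), so $C=-4$. ∎

### D. Optimization of the band structure

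**Result 3.** *There are single-site square-lattice models with finite-range hopping and $C=-1$, in which $\Delta$ is the unique global minimum of $F$, such that*

*(a) $Z=\Gamma\sigma_z$ and $E_g/V_0$ is arbitrarily close to $\kappa$;*

*(b) $Z=\Gamma_{\bf k}\sigma_z$ and $E_g/V_0$ is arbitrarily close to $1/2$.*

Parts (a) and (c) of Result 1 are thus sharp. A momentum-dependent $\Gamma_{\bf k}$ is a spin-dependent hopping of the kind that occurs in optical Raman lattices [17].

*Proof.* Surround the four zeros of ${\bf r}_{\bf k}$ by small discs that cover a fraction $\epsilon$ of the zone. We call the rest of the zone the bulk. Let ${\bf e}={\bf r}/|{\bf r}|$, and choose an even function $\vartheta_{\bf k}$ with the following properties:

- In the bulk, $\vartheta$ equals a constant $\vartheta_b\in(0,\pi/2)$.
- It equals $\pi$ at ${\bf k}=0$, vanishes at the other three centers, and lies in $(0,\pi)$ elsewhere.
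- It is smooth away from the centers, and $\sin\vartheta\propto|{\bf r}_{\bf k}|$ near each center.

The unit vector $({\bf e}\sin\vartheta,\cos\vartheta)$ is then smooth everywhere.

For (a), take $\Delta=1+\eta$ with $\eta>0$, and $\Gamma=2\Delta$. Define

$${\bf g}=\frac{\Gamma\sin\vartheta}{\sqrt{\Delta^2-1}}\,{\bf e},\qquad \xi=\sqrt{g^2+\Gamma^2+1-\Delta^2+2\Gamma\cos\vartheta}. \tag{20}$$

The radicand is at least $(\Gamma-1)^2-\Delta^2>0$, so $\xi$ is smooth. We have $X=1+2\Gamma\cos\vartheta$, which satisfies Eq. (10). The right side of Eq. (7) vanishes identically for $E=1$, and therefore

$$E_1=1,\qquad E_2^2=4g^2+1+4\Gamma(\Gamma+\cos\vartheta). \tag{21}$$

The lower quasiparticle band is exactly flat.

Choose $\vartheta_b$ so that $4g^2=E_*^2-25$ in the bulk. As $\eta\to0$, we have $\vartheta_b\to0$ and $\Gamma\to2$, and the bulk value of $E_2$ tends to $E_*$. This realizes Eq. (15), so the bulk value $K_b$ of $K$ tends to $\kappa$. In the discs $0\le K\le1/2$. Hence $E_g/V_0=K_b+O(\epsilon)$, which approaches $\kappa$.

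To see that the solution is the global minimum, fix $\eta$ and let $\epsilon\to0$. Then $F$ converges to $K_bu-S_b(u)/2$, where $S_b$ is the bulk value of $S$. The convergence is uniform on bounded intervals. It also holds for the first two derivatives near the solution, because the gap remains open there.

In the bulk $\xi>\Gamma$, so Eq. (19) gives $S_b''<0$. The limiting function thus has a unique nondegenerate minimum, located at $u=\Delta^2$. The same is then true of $F$ for small $\epsilon$, since $\Delta$ is exactly stationary by the choice of $V_0$.

For (b), take $\Delta=1$, $\xi=0$, ${\bf g}={\bf e}\sin\vartheta$, and $\Gamma_{\bf k}=1-\cos\vartheta$. Now $E_{1,2}^2=g^2+(\Gamma_{\bf k}\mp1)^2$, which gives $E_1=1$ and $E_2^2=5-4\cos\vartheta$. Equation (10) again holds. As $\vartheta_b$ and $\epsilon$ tend to zero, $\langle K\rangle\to1/2$ and $F\to u/2-\sqrt u$. The previous argument applies to this limit as well.

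Finally, replace $\xi$, ${\bf g}$, and $\Gamma_{\bf k}$ by sufficiently long partial sums of their Fourier series, and redefine $V_0$ by Eq. (4). The hopping now has finite range. The gap and $V_0$ change arbitrarily little, while $C$ and the nondegenerate global minimum are preserved. ∎

### E. Stability of the optimal states

A flat quasiparticle band might suggest that these states lack phase stiffness, or are unstable to modulated pairing or charge order. We now show that the states of Result 3(a) can be chosen to be locally stable in unrestricted Hartree-Fock-Bogoliubov theory [18].

In a quasi-free state, the expectation value of $n_\uparrow n_\downarrow$ is the squared pair amplitude, plus one quarter of the squared density, minus the squared spin. The uniform parts of the last two terms shift $\mu$ and $\Gamma$, and we regard our parameters as the shifted ones. For attraction, spin fluctuations can only raise the energy.

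Pairing and density fluctuations couple to a local field ${\bf v}\cdot\boldsymbol\tau$ that costs $|{\bf v}|^2/V_0$ per site. The components $x$, $y$, and $z$ describe amplitude, phase, and density. The second variation of the energy [19] is nonnegative if $\chi({\bf q})\le1/V_0$ for all ${\bf q}$, where the $3\times3$ matrix $\chi$ is defined by

$${\bf v}^\dagger\chi({\bf q}){\bf v}=\frac14\left\langle\sum_{\lambda_i\lambda_j<0}\frac{\big|\langle i,{\bf k}+\frac{\bf q}2|\,{\bf v}\cdot\boldsymbol\tau\,|j,{\bf k}-\frac{\bf q}2\rangle\big|^2}{a_i+a_j}\right\rangle. \tag{22}$$

**Result 4.** *The models in Result 3(a) can be chosen so that, for some $c>0$ and all ${\bf q}$ in the Brillouin zone,*

$$1/V_0-\chi({\bf q})\ge c\,(\Pi_{xz}+|{\bf q}|^2), \tag{23}$$

*where $\Pi_{xz}$ projects onto the amplitude and density components.*

The only zero mode is then the global phase, and its stiffness is positive.

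*Proof.* Before truncating the Fourier series, rotate ${\bf g}_{\bf k}$ about the $z$ axis by the angle $L(\cos k_x+\cos k_y)$, with $L$ large. At each ${\bf k}$ this is a unitary transformation, continuously connected to the identity. It leaves $E_g$, $C$, $V_0$, and $F$ unchanged.

In Eq. (22), the rotation multiplies ${\bf v}\cdot\boldsymbol\tau$ by $e^{i\delta\sigma_z/2}$, where $\delta=-2L\sum_j\sin(q_j/2)\sin k_j$. Therefore

$$\chi({\bf q})=\left\langle\cos^2\tfrac\delta2\,A_{\bf k}({\bf q})+\sin^2\tfrac\delta2\,B_{\bf k}({\bf q})+\sin\delta\,D_{\bf k}({\bf q})\right\rangle. \tag{24}$$

Here $A$ is the integrand of Eq. (22) for the unrotated model, $B$ is the same with ${\bf v}\cdot\boldsymbol\tau$ replaced by $\sigma_z{\bf v}\cdot\boldsymbol\tau$, and $D$ is the cross term. These matrices are smooth and independent of $L$, and $\|A\|,\|B\|\le1/2$. Because $\mathcal H_{-{\bf k}}=\sigma_z\mathcal H_{\bf k}\sigma_z$, they are invariant under $({\bf k},{\bf q})\to(-{\bf k},-{\bf q})$. At ${\bf q}=0$, $A$ and $B$ take constant values $A_b$ and $B_b$ in the bulk.

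*Uniform fluctuations.* By second-order perturbation theory, $A_{\bf k}(0)$ is one quarter of the Hessian of $S$ with respect to ${\bf v}$. Its $yy$ entry equals $K$ and decouples from the others.

As $\eta\to0$, the bulk values are $\Delta=1$, $\Gamma=2$, $X=5$, $P=E_*$, $S=E_*+1$, $g^2\simeq226.19$, and $\xi^2=g^2+8$. Differentiating Eq. (5) twice with respect to $(\Delta,\xi)$ gives the $xz$ block of $A_b$:

$$\frac1{4S}\begin{pmatrix}1.583&-4.080\\-4.080&30.944\end{pmatrix}<\frac{32}{4S}=\kappa.$$

For small $\eta$ and $\epsilon$, the matrix $\chi_0=\langle A_{\bf k}(0)\rangle$ therefore obeys $\chi_0\le1/V_0-c'\Pi_{xz}$ with $c'>0$.

*Bound on $B_b$.* We have $\mathcal H^2=T+2M$, with $M=\xi\,{\bf g}\cdot\boldsymbol\sigma+\Gamma\sigma_z(\xi\tau_z+\Delta\tau_x)$. The two terms of $M$ anticommute, and $Q=(1-M/R)/2$ projects onto the levels $\pm E_1$.

Let $Q_0=(1-{\bf e}\cdot\boldsymbol\sigma)/2$. Then $\|Q-Q_0\|=\sin(\theta/2)$, where $\tan\theta=\Gamma\sqrt{\xi^2+\Delta^2}/(\xi g)$. At the bulk values above, this norm is below $0.07$.

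For $|{\bf v}|=1$, the operator $O=\sigma_z{\bf v}\cdot\boldsymbol\tau$ has Hilbert-Schmidt norm 2 and satisfies $Q_0OQ_0=0$. The Hilbert-Schmidt norm of $QOQ$ is therefore below $0.28$. All other matrix elements of $O$ enter with denominators of at least $S$. Hence

$$B_b\le\frac14\left(\frac{0.28^2}2+\frac4S\right)<0.05.$$

*Small wave vectors.* In terms of the Bessel function $J_0$, let

$$\zeta=\left\langle\sin^2\tfrac\delta2\right\rangle=\tfrac12\left[1-J_0\!\left(2L\sin\tfrac{q_x}2\right)J_0\!\left(2L\sin\tfrac{q_y}2\right)\right].$$

This lies between two positive absolute multiples of $\min(1,L^2|{\bf q}|^2)$. Also $\sin^2(\delta/2)\le\min(1,L^2|{\bf q}|^2)$ at every ${\bf k}$, so the discs carry only a fraction $O(\epsilon)$ of $\zeta$.

By the symmetry noted above, $\langle A_{\bf k}({\bf q})\rangle=\chi_0+O(|{\bf q}|^2)$. Since $D_{\bf k}(0)$ is even in ${\bf k}$ and $\delta$ is odd, the cross term is $O(|{\bf q}|\sqrt\zeta)$. Using $|{\bf q}|=O\big(\sqrt\zeta\,(|{\bf q}|+1/L)\big)$, we can write Eq. (24) as

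$$\chi({\bf q})=(1-\zeta)\chi_0+\zeta\left[B_b+O(\epsilon)+O(|{\bf q}|+1/L)\right]. \tag{25}$$

The constant in $O(\epsilon)$ is absolute. The constant in the last term may depend on $\eta$ and $\epsilon$, but not on $L$. Since $1/V_0$ is close to $\kappa$ and $B_b<0.05$, Eq. (23) follows for $|{\bf q}|\le q_0$, with $q_0$ small and $L$ large.

*Remaining wave vectors.* For $|{\bf q}|\ge q_0$, the method of stationary phase gives $\chi({\bf q})=\langle A+B\rangle/2+O(L^{-1/2})$, uniformly in ${\bf q}$. The sum $A+B$ is unchanged by a relative spin rotation about $z$ between the two momenta. It therefore equals $A_b+B_b$ whenever both momenta lie in the bulk. For small $\eta$ and $\epsilon$ and large $L$, this gives $\chi({\bf q})<0.16<1/V_0$.

Finally, a sufficiently accurate Fourier truncation changes $\chi$ and its first two derivatives arbitrarily little. It keeps $\chi$ even in ${\bf q}$, and by Eq. (11) the phase mode remains an exact zero mode at ${\bf q}=0$. Equation (23) therefore survives with a smaller $c$. ∎

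## IV. Conclusion

We have determined the best topological gap that band engineering can produce in the uniform mean-field theory of the attractive Fermi-Hubbard model. For a Zeeman field and odd Chern number, the supremum over all lattices and hoppings is $(8-2\sqrt{15})V_0$, about twice the value found in Ref. [9]. For general time-reversal breaking hopping it is $V_0/2$. The mechanism behind the first value is to flatten one helicity band while keeping the SOC large, with $\Gamma\approx2\Delta\approx2E_g$. Most of the gain is already available at short range, as Model II shows.

Our results do not contradict the numerical optimum of Ref. [9]. We bound that single-layer nearest-neighbor model by $\kappa V_0$, but we do not determine its exact maximum. Our approach to $\kappa$ itself uses increasingly long hopping ranges and strong SOC. We have not shown that the constant $2-\sqrt3$, which applies to even Chern numbers on multi-site lattices, is sharp. The states of Results 2 and 3 are global minima among uniform pairing potentials, whereas stability against nonuniform states is proved only locally, and only for the family in Result 4.

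Two natural next steps are to extend the bound to site-dependent pairing and to include correlation and thermal effects. For the latter, the short-range Model II is a suitable case for cluster methods such as those of Ref. [20].
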